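\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Id}{Id}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}
\title{Rational singularities of quiver moment maps\\ via a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
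Vernet showed that, under a mild condition on the dimension vector,
totally negative quivers have moment maps whose zero-fibers have
rational singularities. We give a short proof of this theorem, with no
jet schemes, \'etale slices or induction. A Gaussian Fourier transform
reduces it to the convergence of one explicit integral, which we bound
by putting matrices in triangular form. The same proof covers a larger
class of quivers.
\end{abstract}

\section{Introduction}

A quiver $Q$ and a dimension vector $\dd$ determine a bilinear map
$\mu_{Q,\dd}$, the moment map. Its zero-fiber parametrizes modules over
the preprojective algebra of $Q$, and its basic geometry was worked out
by Crawley-Boevey \cite{CB01,CB03}. Whether this fiber has rational
singularities matters for the representation growth of $p$-adic groups
\cite{AA16,Bud21} and for counts of jets over finite fields
\cite{Wys17,Ver}.

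Aizenbud and Avni \cite{AA16} obtained rational singularities for the
quiver with one vertex and sufficiently many loops, and Budur
\cite{Bud21} lowered the number of loops to two. Vernet then treated
totally negative quivers: those with two or more loops at every vertex
and an arrow between any two vertices. His hypothesis, property (P), is
total negativity with one type of dimension vector excluded
(Definition~\ref{df:P}). This note gives a new proof of his main
theorem.

\begin{thm}[Vernet \cite{Ver}]\label{thm:intro}
The scheme $\mu_{Q,\dd}^{-1}(0)$ has rational singularities for every
pair $(Q,\dd)$ with property (P).
\end{thm}

\paragraph*{Proofs by jet schemes}

Vernet's proof, like Budur's, verifies Musta\c{t}\u{a}'s criterion on
jet schemes \cite{Mus01} by induction on semisimple types, using
\'etale slices. It needs Crawley-Boevey's results on simple modules
\cite{CB01} and his dimension bound for modules of given top-type
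\cite{CB03}. The inequality that drives the induction can fail when all
entries of $\dd$ equal $1$. That case is handled separately, through
Wyss' counts of jets \cite{Wys17} and the arithmetic criterion of
\cite{AA18,Gla19}, or else through a theorem on torus actions
\cite{HSS20}. Slices and jets also underlie the work of Herbig, Schwarz
and Seaton on reductive groups \cite{HSS24}, and the recent work of
Coman, Shim, Yamazaki and Zhou on framed quivers \cite{CSYZ}.

\paragraph*{A proof by integration}

We use none of these results. For a complex square matrix $A$, put
$D(A)=\det(1+A^*A)$. Let $M(\xi)$ denote the action of
$\xi\in\mathfrak{gl}(\dd)$ on the representation space of $Q$. The
image of the Gaussian measure under $\mu_{Q,\dd}$ has Fourier transform
$D(M(\xi))^{-1}$, and rational singularities follow once we know that
\[
\int_{\mathfrak{gl}(\dd)/\CC}\frac{\dif\xi}{D(M(\xi))}<\infty.
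\]
The main observation is that $\operatorname{ad}A$ is unitarily conjugate
to a block triangular matrix with diagonal blocks $A-\lambda$, where
$\lambda$ runs over the eigenvalues of $A$. As a result, two loops at a
vertex of dimension $n$ contribute at most a constant times
\[
\int_{\Mat(n\times n,\CC)}\frac{\dif A}{D(A)^{2n}}.
\]
This is the volume of the Grassmannian of $n$-planes in $\CC^{2n}$, so
it is finite. One scalar variable remains at each vertex, and these are
integrated along spanning trees.

Apart from standard facts on complete intersections, the geometric
inputs are resolution of singularities and Kempf's criterion. That the
fiber is a reduced complete intersection is part of the conclusion.
Moreover, loops are needed only where $d_i\geq2$, and the underlying
graph need not be complete (Theorem~\ref{thm:main}). In particular,
dimension vectors with all entries $1$ need no separate treatment.

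\paragraph*{Sources of the method}

The link between rational singularities and bounded densities of
pushforward measures is due to Aizenbud and Avni \cite{AA16}, with
Archimedean versions by Reiser \cite{Rei18} and by Glazer, Hendel and
Sodin \cite{GHS}. Proposition~\ref{prop:volume} is a form of one
direction of this link. We prove it directly, using Laufer's idea of
testing rationality with square-integrable forms \cite{Lau72}. Fourier
transforms were applied to moment maps by Hausel over finite fields
\cite{Hau06} and by Wyss over finite rings \cite{Wys17}. Xie \cite{Xie}
recently used Fourier sums over finite rings, together with
Musta\c{t}\u{a}'s criterion, to prove rational singularities for fibers
of Gram maps. The Grassmannian integral is classical; see Hua
\cite{Hua63}. What we add is the estimate of the integral over
$\mathfrak{gl}(\dd)/\CC$. Working over $\CC$ is what makes it easy,
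since every complex matrix is unitarily triangularizable.

\medskip

Section~\ref{sec:prelim} fixes notation and proves the volume criterion
for rational singularities. Theorem~\ref{thm:intro} is proved in
Section~\ref{sec:main}, and Section~\ref{sec:app} draws two
consequences for the larger class of quivers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quivers and their moment maps}\label{sec:quivers}

Let $\KK$ be an algebraically closed field of characteristic zero. Fix
a finite quiver $Q=(Q_0,Q_1,s,t)$ and
$\dd\in\mathbb{N}^{Q_0}\setminus\{0\}$. We write $\supp(\dd)$ for the
full subquiver on the vertices with $d_i\neq0$. To each arrow $a$ we
attach a matrix $x_a$ of size $d_{t(a)}\times d_{s(a)}$ and a matrix
$y_a$ of size $d_{s(a)}\times d_{t(a)}$. The moment map is
\[
\mu_{Q,\dd}(x,y)=\Bigl(\sum_{t(a)=i}x_ay_a-\sum_{s(a)=i}y_ax_a\Bigr)_{i\in Q_0}
\in\ \mathfrak{gl}(\dd):=\prod_{i\in Q_0}\Mat(d_i\times d_i,\KK).
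\]
We always give $\mu_{Q,\dd}^{-1}(0)$ its scheme structure. Its ideal is
generated by the functions
\begin{equation}\label{eq:pairing}
\sum_{i\in Q_0}\tr\bigl(\xi_i\,\mu_{Q,\dd}(x,y)_i\bigr)
=\sum_{a\in Q_1}\tr\bigl(y_a(\xi_{t(a)}x_a-x_a\xi_{s(a)})\bigr),
\qquad\xi\in\mathfrak{gl}(\dd).
\end{equation}

One calls $Q$ totally negative if its symmetrized Euler form is
negative on all pairs of non-zero dimension vectors. Evaluating on basis
vectors, this means that every vertex carries at least two loops and
that any two distinct vertices are joined by an arrow.

\begin{df}[\cite{Ver}]\label{df:P}
Property (P) holds for $(Q,\dd)$ when $Q$ is totally negative and we are
not in the following case: $\supp(\dd)$ has exactly two vertices $i,j$,
a single arrow joins them, and $d_i=d_j=1$.
\end{df}

\begin{df}
Let $\Gamma(Q,\dd)$ be the graph obtained from $\supp(\dd)$ by deleting
the loops and replacing every other arrow $i\to j$ with $d_id_j$
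parallel edges $i\to j$. A graph is \emph{$2$-edge-connected} if,
ignoring orientations, it is connected and remains so when any one edge
is deleted. A single vertex qualifies.
\end{df}

Property (P) implies that $\Gamma(Q,\dd)$ is $2$-edge-connected.
Indeed, let $r$ be its number of vertices. The case $r=1$ is trivial. If
$r=2$, the exclusion in Definition~\ref{df:P} says that there are at
least two edges. If $r\geq3$, the graph contains the complete graph on
its vertices.

\subsection{Rational singularities}\label{sec:rational}

Let $X$ be a reduced scheme of finite type over a field of
characteristic zero. Let $p:\tilde X\to X$ be a resolution of
singularities, which we take to be an isomorphism over the smooth locus.
One says that $X$ has rational singularities if
$\mathcal{O}_X\to\mathbf{R}p_*\mathcal{O}_{\tilde X}$ is an isomorphism.
This does not depend on $p$, and it implies that $X$ is normal.

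In characteristic zero, reducedness and dimension are unaffected by
extending the base field. By flat base change, so is the property of
having rational singularities. As $\mu_{Q,\dd}^{-1}(0)$ is defined over
$\mathbb{Q}$, \emph{we may and do assume that $\KK=\CC$}.

\begin{prop}[{Kempf's criterion, \cite[p.~50]{KKMS}}]\label{prop:kempf}
Suppose that $X$ is reduced, equidimensional and Cohen--Macaulay, with
dualizing sheaf $\omega_X$. If the trace map
$p_*\omega_{\tilde X}\to\omega_X$ is surjective, then $X$ has rational
singularities.
\end{prop}

We recall the reason, to make clear that normality need not be assumed.
The trace map is the identity over the smooth locus, so it is injective.
Grauert--Riemenschneider vanishing then gives
$\mathbf{R}p_*\omega_{\tilde X}\simeq\omega_X$. By Grothendieck duality,
applying $\mathbf{R}\mathcal{H}om(-,\omega_X)$ turns this into
$\mathcal{O}_X\simeq\mathbf{R}p_*\mathcal{O}_{\tilde X}$.

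\subsection{Rational singularities and volumes}

Spaces of complex vectors and matrices carry the standard Hermitian norm
$|\cdot|$, so that $|x|^2=\tr(x^*x)$, and the Lebesgue measure.
Integration over the zero vector space means evaluation at $0$.

\begin{prop}\label{prop:volume}
Let $f:\CC^N\to\CC^c$ be a polynomial map with $f(0)=0$. Suppose that,
for every ball $B\subset\CC^N$,
\[
\vol\{z\in B:\ |f(z)|\leq\eps\}=O(\eps^{2c})\qquad\text{as }\eps\to0.
\]
Then the scheme $X=f^{-1}(0)$ is a reduced complete intersection of
codimension $c$ with rational singularities.
\end{prop}

\begin{proof}
\emph{Step 1: $X$ is a reduced complete intersection.}
Let $Z$ be an irreducible component of $X$, with its reduced structure.
Its codimension $m$ is at most $c$. Near a general point of $Z$, choose
holomorphic coordinates $(u,v)\in\CC^{N-m}\times\CC^m$ in which
$Z=\{v=0\}$. On a small closed polydisc we have
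\[
f(u,v)=L(u)v+O(|v|^2),
\]
where $L(u)$ is a linear map of constant rank $k\leq m$. For fixed $u$,
decompose $v=v'+v''$ along $\ker L(u)$ and its orthogonal complement.
There is a $\delta>0$, independent of $u$ and of $\eps\leq1$, such that
$|f(u,v)|\leq\eps$ whenever $|v'|\leq\delta\sqrt{\eps}$ and
$|v''|\leq\delta\eps$. The volume of this set of vectors $v$ is a
positive constant times $\eps^{m-k}\eps^{2k}$. Integrating over $u$ and
comparing with the hypothesis gives $m+k\geq2c$, whence $k=m=c$.

Thus $X$ is a complete intersection, and the open set $U\subseteq\CC^N$
where $f$ is a submersion meets all its components. Being
Cohen--Macaulay and generically smooth, $X$ is reduced.

\emph{Step 2: the canonical form is square-integrable.}
By adjunction, $\omega_X$ is freely generated by the residue form
$\eta$, which has the following description on $X\cap U$. Complete
$f_1,\dots,f_c$ to local coordinates $(u,f)$ and write
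$\mathrm{d}z=J(u,f)\dif u\wedge\mathrm{d}f$ for the standard holomorphic
volume form; then $\eta=J(u,0)\dif u$. Let $|\eta|^2$ be the measure on
$X\cap U$ with density $|J(u,0)|^2$ in these coordinates. For a
continuous function $\varphi$ with compact support in $U$,
\[
\int_{X\cap U}\varphi\,|\eta|^2
=\lim_{\eps\to0}\frac{1}{\vol\{w\in\CC^c:|w|\leq\eps\}}
\int_{|f|\leq\eps}\varphi .
\]
Indeed, a partition of unity reduces this to one chart, where the
Lebesgue measure has the continuous density $|J(u,f)|^2$. Let $B$ be an
open ball. If $0\leq\varphi\leq1$ and $\varphi$ is supported in
$U\cap B$, the hypothesis bounds the limit by a constant depending only
on $B$. Letting $\varphi$ increase to the indicator function of
$U\cap B$, we get $\int_{X\cap U\cap B}|\eta|^2<\infty$.

\emph{Step 3: conclusion.}
Let $p:\tilde X\to X$ be a resolution. By Step 2, the rational top form
$p^*\eta$ is locally square-integrable on $\tilde X$. Since $|w|^{-2}$
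is not integrable near $0\in\CC$, this form has no pole along any
divisor, so it is regular. Its trace agrees with $\eta$ on a dense open
set, hence everywhere. The trace map is therefore surjective, and
Proposition~\ref{prop:kempf} applies.
\end{proof}

\section{Rational singularities and Gaussian integrals}\label{sec:main}

By Section~\ref{sec:quivers}, the following statement contains
Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $Q$ be a quiver and $\dd$ a non-zero dimension vector such that:
\begin{enumerate}
\item every vertex $i$ with $d_i\geq2$ carries at least two loops;
\item the graph $\Gamma(Q,\dd)$ is $2$-edge-connected.
\end{enumerate}
Then $\mu_{Q,\dd}^{-1}(0)$ is a reduced complete intersection of
codimension $\sum_id_i^2-1$ with rational singularities.
\end{thm}

For an endomorphism $A$ of a finite-dimensional Hermitian space, set
\[
D(A):=\det(1+A^*A)\geq1.
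\]
This is invariant under unitary conjugation and multiplicative on
orthogonal direct sums. We begin with a criterion valid for any system
of bilinear equations.

\begin{prop}\label{prop:gauss}
Let $f:\CC^n\times\CC^n\to\CC^c$ be bilinear. For $\xi\in\CC^c$, define
the matrix $M(\xi)$ by $\xi^Tf(x,y)=y^TM(\xi)x$. If
\[
I:=\int_{\CC^c}\frac{\dif\xi}{D(M(\xi))}<\infty,
\]
then $f^{-1}(0)$ is a reduced complete intersection of codimension $c$
with rational singularities.
\end{prop}

\begin{proof}
We use the two Gaussian integrals
\[
\int e^{-\pi|w|^2+2\pi\sqrt{-1}\Rea(w^Tb)}\dif w=e^{-\pi|b|^2},
\qquad
\int e^{-\pi(|x|^2+|Ax|^2)}\dif x=\frac1{D(A)}.
\]
The first, with $b=f(x,y)/\eps$ and $w=\eps\xi$, gives
\[
e^{-\pi|f(x,y)|^2/\eps^2}
=\eps^{2c}\int_{\CC^c}e^{-\pi\eps^2|\xi|^2+2\pi\sqrt{-1}\Rea(y^TM(\xi)x)}\dif\xi.
\]
Multiply by $e^{-\pi(|x|^2+|y|^2)}$. The integrand is then absolutely
integrable in $(x,y,\xi)$. Integrating over $y$ with the first formula
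and then over $x$ with the second, we find
\[
\iint e^{-\pi(|x|^2+|y|^2+|f(x,y)|^2/\eps^2)}\dif x\dif y
=\eps^{2c}\int_{\CC^c}\frac{e^{-\pi\eps^2|\xi|^2}}{D(M(\xi))}\dif\xi
\leq I\eps^{2c}.
\]
Hence the set where $|x|^2+|y|^2\leq R^2$ and $|f|\leq\eps$ has volume
at most $e^{\pi(R^2+1)}I\eps^{2c}$. Now apply
Proposition~\ref{prop:volume}.
\end{proof}

By \eqref{eq:pairing}, the matrix $M(\xi)$ of a moment map is a direct
sum of operators of the form
\[
S_{A,B}:\Mat(m\times n,\CC)\to\Mat(m\times n,\CC),\qquad x\mapsto Ax-xB,
\]
one for each arrow. The next inequality is all we need to know about
them.

\begin{lem}\label{lem:schur}
Let $A$ and $B$ have eigenvalues $\alpha_1,\dots,\alpha_m$ and
$\beta_1,\dots,\beta_n$, listed with multiplicity. Then
\[
D(S_{A,B})\ \geq\ \prod_{l}D(A-\beta_l)\ \geq\
\prod_{k,l}\bigl(1+|\alpha_k-\beta_l|^2\bigr).
\]
\end{lem}

\begin{proof}
For a square matrix $P$, expand $\det(1+P^*P)$ as the sum of the
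principal minors of $P^*P$. The Cauchy--Binet formula then shows that
$D(P)$ is the sum of the squared moduli of all minors of $P$, the empty
minor being $1$. Suppose $P$ is block triangular, with square diagonal
blocks $P_l$. A product of one minor from each $P_l$ is a minor of $P$,
and different choices give different pairs of row and column sets.
Therefore
\begin{equation}\label{eq:block}
D(P)\geq\prod_lD(P_l).
\end{equation}

By Schur's theorem, $B=WTW^*$ with $W$ unitary and $T$ upper triangular
with diagonal $(\beta_l)$. The isometry $x\mapsto xW$ conjugates
$S_{A,B}$ to $S_{A,T}$. If $x$ has columns $x_1,\dots,x_n$, the $l$-th
column of $Ax-xT$ is
\[
(A-\beta_l)x_l-\sum_{j<l}T_{jl}x_j.
\]
So $S_{A,T}$ is block triangular with diagonal blocks $A-\beta_l$, and
\eqref{eq:block} gives the first inequality. For the second,
triangularize $A$ unitarily and apply \eqref{eq:block} to $A-\beta_l$.
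\end{proof}

We estimate the integral in two parts. The loops control the traceless
parts of the matrices $\xi_i$.

\begin{lem}\label{lem:loops}
For every $n\geq1$, we have
$\displaystyle\int_{\mathfrak{sl}_n(\CC)}D(S_{A,A})^{-2}\dif A<\infty$.
\end{lem}

\begin{proof}
Given $A$, choose an eigenvalue $\lambda$ for which $D(A-\lambda)$ is
smallest. Lemma~\ref{lem:schur} gives $D(S_{A,A})\geq D(A-\lambda)^n$.
If $|z-\lambda|\leq1$, then
\[
|v|^2+|(A-z)v|^2\leq3\bigl(|v|^2+|(A-\lambda)v|^2\bigr)
\qquad\text{for all }v\in\CC^n.
\]
Taking determinants of these positive Hermitian forms gives
$D(A-z)\leq3^nD(A-\lambda)$. Thus
$D(S_{A,A})^{-2}\leq3^{2n^2}D(A-z)^{-2n}$ for all $z$ in a disc of area
$\pi$, and so
\[
D(S_{A,A})^{-2}\leq\frac{3^{2n^2}}{\pi}\int_{\CC}D(A-z)^{-2n}\dif z.
\]
The map $(A,z)\mapsto A-z$ is a linear isomorphism from
$\mathfrak{sl}_n(\CC)\times\CC$ to $\Mat(n\times n,\CC)$. It therefore
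suffices to show that $D^{-2n}$ is integrable on $\Mat(n\times n,\CC)$.

With all variables ranging over $\Mat(n\times n,\CC)$, substitute first
$y=Ax$, for $x$ invertible, and then $x=(1+A^*A)^{-1/2}w$. The real
Jacobians are $|\det x|^{2n}$ and $D(A)^{-n}$, and
$|\det x|^{2n}=D(A)^{-n}|\det w|^{2n}$. Hence
\begin{align*}
1=\iint e^{-\pi(|x|^2+|y|^2)}\dif x\dif y
&=\iint e^{-\pi(|x|^2+|Ax|^2)}\,|\det x|^{2n}\dif x\dif A\\
&=\int D(A)^{-2n}\dif A\cdot\int e^{-\pi|w|^2}\,|\det w|^{2n}\dif w.
\end{align*}
The last factor is positive, so the first is finite.
\end{proof}

The other arrows control the scalar parts.

\begin{lem}\label{lem:graph}
Let $\Gamma$ be a $2$-edge-connected oriented graph with vertices
$1,\dots,r$ and edge set $E$. There is a constant $C_\Gamma$ such that,
for all $(b_e)\in\CC^E$,
\[
\int_{\CC^{r-1}}\prod_{e\in E}\frac{1}{1+|z_{t(e)}-z_{s(e)}+b_e|^2}
\dif z_2\cdots\mathrm{d}z_r\leq C_\Gamma,
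\qquad\text{where }z_1=0.
\]
\end{lem}

\begin{proof}
We may assume $r\geq2$. Put $w_e=z_{t(e)}-z_{s(e)}+b_e$ and
$h_e=(1+|w_e|^2)^{-1}\leq1$. For each edge $e$, fix a spanning tree
$T_e$ that avoids $e$; it has $r-1$ edges. At a given point $z$, let $e$
be an edge for which $h_e$ is smallest. Then
\[
\prod_{e'\in E}h_{e'}\leq h_e\prod_{e'\in T_e}h_{e'}
\leq\prod_{e'\in T_e}h_{e'}^{r/(r-1)}.
\]
So the integrand is everywhere at most
$\sum_{e\in E}\prod_{e'\in T_e}h_{e'}^{r/(r-1)}$. For each $e$, the
functions $(w_{e'})_{e'\in T_e}$ are affine coordinates on $\CC^{r-1}$
with Jacobian $\pm1$. We may thus take
\[
C_\Gamma=\sharp E\cdot\Bigl(\int_\CC(1+|w|^2)^{-r/(r-1)}\dif w\Bigr)^{r-1},
\]
which is finite because $r/(r-1)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Vertices with $d_i=0$ contribute neither variables nor equations, so we
assume that $Q=\supp(\dd)$, with vertices $1,\dots,r$. The function
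\eqref{eq:pairing} vanishes for $\xi=(\Id,\dots,\Id)$. Hence
$\mu_{Q,\dd}^{-1}(0)$ is cut out by the $\sum_id_i^2-1$ bilinear forms
\eqref{eq:pairing} obtained from a basis of
\[
\mathfrak h=\{\xi\in\mathfrak{gl}(\dd):\ \tr\xi_1=0\}.
\]
Take the entries of the $x_a$ and the $y_a^T$ as coordinates. Then, in
the notation of Proposition~\ref{prop:gauss}, $M(\xi)$ is the orthogonal
direct sum of the operators $S_{\xi_{t(a)},\xi_{s(a)}}$. We must show
that
\[
I=\int_{\mathfrak h}\ \prod_{a\in Q_1}
D\bigl(S_{\xi_{t(a)},\xi_{s(a)}}\bigr)^{-1}\dif\xi
\]
is finite. Write $\xi_i=A_i+z_i\Id$ with
$A_i\in\mathfrak{sl}_{d_i}(\CC)$, $z_i\in\CC$ and $z_1=0$, and normalize
$\mathrm{d}\xi$ as the product measure.

A loop at $i$ contributes the factor $D(S_{A_i,A_i})^{-1}\leq1$. By
Assumption 1, the loops at $i$ together contribute at most
$D(S_{A_i,A_i})^{-2}$. This bound also holds if $d_i=1$, since it then
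equals $1$.

By Lemma~\ref{lem:schur}, an arrow $i\to j$ with $i\neq j$ contributes
at most
\[
\prod_{\alpha,\beta}\frac1{1+|z_j-z_i+\alpha-\beta|^2},
\]
where $\alpha$ and $\beta$ run over the eigenvalues of $A_j$ and $A_i$.
These $d_id_j$ factors match the edges that replace the arrow in
$\Gamma=\Gamma(Q,\dd)$. By Assumption 2 and Lemma~\ref{lem:graph}, the
integral over $z_2,\dots,z_r$ of the product of all such factors is at
most $C_\Gamma$, whatever the $A_i$ are. Tonelli's theorem and
Lemma~\ref{lem:loops} now give
\[
I\leq C_\Gamma\prod_{i=1}^r\int_{\mathfrak{sl}_{d_i}(\CC)}
D(S_{A,A})^{-2}\dif A<\infty.\qedhere
\]
\end{proof}

\begin{rmk}
One loop would not suffice. For $A\in\mathfrak{sl}_2(\CC)$ the operator
$S_{A,A}$ has rank at most $2$, so $D(S_{A,A})=O(1+|A|^4)$, and its
inverse is not integrable on $\CC^3$. Accordingly, commuting pairs of
$2\times2$ matrices have codimension $2$ rather than $3$.
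\end{rmk}

\section{Applications beyond totally negative quivers}\label{sec:app}

For connected supports, the second assumption of Theorem~\ref{thm:main}
cannot be weakened.

\begin{cor}
Suppose that $\supp(\dd)$ is connected and that every vertex with
$d_i\geq2$ carries at least two loops. Then $\mu_{Q,\dd}^{-1}(0)$ has
rational singularities if and only if $\Gamma(Q,\dd)$ is
$2$-edge-connected.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:main}. Conversely, suppose that
deleting some edge disconnects $\Gamma(Q,\dd)$. This edge has no
parallel, so it comes from an arrow $a$ with $d_{s(a)}=d_{t(a)}=1$. In
\eqref{eq:pairing}, take $\xi_i=\Id$ on the side containing $t(a)$ and
$\xi_i=0$ on the other side. This shows that $x_ay_a=0$ on
$\mu_{Q,\dd}^{-1}(0)$. Neither factor vanishes identically, because the
fiber contains the subspaces $\{y=0\}$ and $\{x=0\}$. So the fiber is
reducible. It is a cone, hence connected, and therefore it is not
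normal.
\end{proof}

Vernet's arithmetic application also extends. He shows in
\cite[\S4.2]{Ver} that if $X$ is of finite type over $\mathbb Z$ and
$X_{\overline{\mathbb Q}}$ is a local complete intersection of pure
dimension $m$ with rational singularities, then
$q^{-nm}\,\sharp X(\mathbb F_q[t]/(t^n))$ converges as $n\to\infty$,
provided that the characteristic of $\mathbb F_q$ is large enough.
Together with Theorem~\ref{thm:main}, this gives:

\begin{cor}
Let $(Q,\dd)$ satisfy the assumptions of Theorem~\ref{thm:main}, and let
$m$ be the dimension of $\mu_{Q,\dd}^{-1}(0)$ over $\CC$. For every
finite field $\mathbb F_q$ of large enough characteristic, the sequence
$q^{-nm}\,\sharp\mu_{Q,\dd}^{-1}(0)(\mathbb F_q[t]/(t^n))$ has a finite
limit as $n\to\infty$.
\end{cor}

\end{document}
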